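\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\red}{\mathrm{red}}
\renewcommand{\phi}{\varphi}

\title{Sprays and local triviality of torsors on curves over a Henselian base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth projective curve over a Henselian local ring and let $G$ be a reductive $C$-group. We prove that a $G$-torsor which is generically trivial on the closed fiber is Zariski-semilocally trivial on $C$. No condition is imposed on $G$ or on the residue field; this removes the hypotheses in theorems of Gille--Parimala--Suresh and Bruneaux--Scavia. The result comes from a lifting theorem valid over every Henselian pair $(R,I)$ and for every projective $R$-curve, possibly singular and non-flat: a section of a reductive torsor modulo $I$ lifts to a Zariski neighborhood of the reduction of any affine open subset. We also determine all smooth affine group schemes whose torsors have the semilocal lifting property on curves over Henselian local rings: they are those which are separably unirational near the unit section, locally for the \'etale topology.
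\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A torsor under a reductive group on a projective curve usually has many nontrivial deformations. This paper is about whether the Zariski topology can tell them apart. More precisely, given a curve $C$ over a Henselian local ring $R$ with residue field $\kappa$, we ask whether two torsors which are Zariski-locally isomorphic on $C_\kappa$ have the same property on $C$.

\subsection{Uniformization and its Henselian form}
For a split group on a smooth curve, Drinfeld and Simpson \cite{DS} showed that every torsor is Zariski-locally trivial once the base is strictly Henselian. Their uniformization theorem was extended to parahoric groups by Heinloth \cite{Hei} and to singular curves by Belkale and Fakhruddin \cite{BF}.

Gille, Parimala and Suresh \cite{GPS} studied the case of an arbitrary residue field. Suppose that $R$ is Noetherian, that $C$ is flat, and that either $C_\kappa$ is generically smooth or $C$ is regular over a discrete valuation ring. If $G$ is semisimple with \'etale fundamental group, they prove that $G$-torsors which are isomorphic on $C_\kappa$ are Zariski-locally isomorphic on $C$ \cite[Theorem 1.1]{GPS}. For smooth $C$ they need only a local isomorphism on $C_\kappa$, and they allow reductive groups under a tameness condition on the radical \cite[Theorem 7.2]{GPS}.

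The strongest results for smooth curves that we know of are due to Bruneaux and Scavia \cite[Theorems 1.1--1.3]{BS}, who use comb smoothing. They assume that $\mathrm{rad}(G)$ is isotrivial, and they give a positive answer if the kernel of $G^{\mathrm{sc}}\times_C\mathrm{rad}(G)\to G$ is \'etale or if $\kappa$ is large. In the remaining cases they obtain the conclusion after finite \'etale extensions of $R$ of coprime degrees.

\subsection{Main results}
By an \emph{$R$-curve} we mean a finitely presented closed subscheme of some $\P^n_R$ with fibers of dimension at most $1$. It need not be flat or reduced. (Over a Henselian local ring, projectivity follows from properness \cite[IV, \S21.9]{EGA}.) An \emph{$S$-group} is a smooth affine group scheme over $S$. A property holds \emph{Zariski-semilocally} if it holds on some open neighborhood of any given finite set of points.

Our first theorem answers the question for smooth curves without restrictions.

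\begin{thm}\label{thm:main}
Let $R$ be a Henselian local ring with residue field $\kappa$, and let $C$ be an $R$-curve such that $(C_\kappa)_{\red}$ is regular, for instance a smooth one. Let $G$ be a reductive $C$-group. Two $G$-torsors which are isomorphic at the generic points of $C_\kappa$ are Zariski-semilocally isomorphic over $C$.
\end{thm}

This contains \cite[Theorems 1.1--1.3]{BS}. We deduce it from a statement in which the base, the curve and the group are all more general, and in which a given section is lifted. For a pair $(R,I)$ and an $R$-scheme $X$, put $X_0=X\otimes_RR/I$. Call a $C$-group \emph{generically reductive} if it is reductive outside a closed subscheme which is finite and finitely presented over $R$. Parahoric group schemes are examples.

\begin{thm}\label{thm:pairs}
Let $(R,I)$ be a Henselian pair, let $C$ be an $R$-curve, let $G$ be a generically reductive $C$-group, let $E$ be a $G$-torsor, and let $s_0\in E(C_0)$. For every affine open $U\subset C$, the restriction of $s_0$ to $U_0$ lifts to a section of $E$ over an open neighborhood of $U_0$ in $U$.

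In particular, two $G$-torsors which are isomorphic over $C_0$ are Zariski-semilocally isomorphic over $C$.
\end{thm}

Over a local ring, the section to be lifted may have poles.

\begin{thm}\label{thm:poles}
Let $R$ be a Henselian local ring with residue field $\kappa$, let $C$ be an $R$-curve, let $G$ be a generically reductive $C$-group, and let $E$ be a $G$-torsor. Let $U\subset C$ be an affine open with $U_\kappa$ dense in $C_\kappa$. Suppose that $(C_\kappa)_{\red}$ is regular and $G$ is reductive near every point of $C_\kappa\setminus U_\kappa$. Then every element of $E(U_\kappa)$ lifts to an open neighborhood of $U_\kappa$ in $U$.
\end{thm}

\begin{cor}\label{cor:semilocal}
Let $R$ be a Henselian local ring with residue field $\kappa$, let $C$ be any $R$-curve, and let $G$ be a generically reductive $C$-group. Two $G$-torsors are Zariski-semilocally isomorphic over $C$ if and only if they are so over $C_\kappa$.
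\end{cor}

Next we determine how far one can go beyond reductive groups. Borrowing a word of Gromov \cite{Gro}, we define a \emph{spray} on an $S$-group $G$ to be a smooth $S$-morphism $\Omega\to G$ sending $0$ to $1$, where $\Omega$ is an open neighborhood of the zero section in some $\A^r_S$. Over an infinite field, a spray exists exactly when the identity component of $G$ is separably unirational.

\begin{thm}\label{thm:criterion}
For a scheme $S$ and an $S$-group $G$, the following are equivalent.
\begin{enumerate}
\item The group $G$ has a spray \'etale-locally on $S$.
\item For every Henselian local ring $R$ with residue field $\kappa$, every $R$-curve $C$ with a morphism $C\to S$, and every $G_C$-torsor $E$, each element of $E(C_\kappa)$ lifts Zariski-semilocally on $C$.
\item For every Henselian local ring $R$ over $S$, each $G$-torsor on the cuspidal cubic over $R$ which is trivial on the closed fiber is Zariski-locally trivial.
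\end{enumerate}
\end{thm}

Thus (2) holds for all smooth affine groups over a perfect field, and it fails for every non-rational form of $\mathbb G_a$ over a separably closed field.

The examples of Section~\ref{sec:examples} show that three natural strengthenings are false. Theorem~\ref{thm:pairs} fails in relative dimension $2$. In Corollary~\ref{cor:semilocal}, ``semilocally'' cannot be replaced by ``locally'', and the local ring cannot be replaced by a Henselian pair.

\subsection{Projective homogeneous spaces}
A separate short argument gives a Henselian Drinfeld--Simpson theorem over every residue field.

\begin{thm}\label{thm:DS}
Let $R$ be a Henselian local ring with residue field $\kappa$, let $C$ be a smooth $R$-curve with geometrically connected one-dimensional fibers, and put $K=\kappa(C_\kappa)$. A smooth projective morphism $X\to C$ has a section as soon as $X_K$ is separably unirational over $K$.

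In particular, if $P$ is a parabolic subgroup of a reductive $C$-group $G$, then every $G$-torsor which is trivial over $K$ has a reduction to $P$.
\end{thm}

For a Borel subgroup, the last assertion is proved in \cite[Corollary 1.6]{BS} when $\kappa$ is large, and in general up to extensions of coprime degrees.

\subsection{Sprays and proofs of the main results}
The obstructions to lifting $s_0$ order by order are governed by $H^1(C_0,\Lie G)$. They disappear if we allow poles along an ample divisor $D$. The order of the poles then grows, however, and the resulting formal section need not be algebraic.

We therefore prescribe the singularity in closed form. Near $D$, the section must be a regular section multiplied by
\[
\phi_1(a_1)\cdots\phi_r(a_r),\qquad a_1,\dots,a_r\in I,
\]
where the $\phi_i$ are fixed rational curves in $G$ whose coefficients have poles along $D$. If the velocities of the $\phi_i$ generate $H^1$, every obstruction can be absorbed into the $a_i$. Since the $\phi_i$ are rational, the poles of the limit lie on a closed subscheme which is finite over $R$, and the section algebraizes.

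The successive approximation is a relative of the factorization theorem of Harbater--Hartmann--Krashen \cite{HHK} for rational groups. Gille and Parimala \cite[\S3]{GP} combined that method with unirational parametrizations over complete discrete valuation rings. The idea of producing all deformations of a torsor by modifications at well-chosen points is in \cite{GPS}, where the modifications come from unipotent subgroups.

Section~\ref{sec:curves} constructs rational curves in reductive groups, including non-isotrivial ones. Section~\ref{sec:nbhd} prepares the gluing, and Section~\ref{sec:lifting} carries out the approximation. The theorems are proved in Sections~\ref{sec:pairs}--\ref{sec:DS}.

\subsection{Notation}
Torsors are right torsors, and $\g$ denotes the vector bundle $\Lie G$. For $G$-torsors $E_1,E_2$, the scheme $\mathrm{Isom}(E_1,E_2)$ is a torsor under an inner form of $G$. Statements about two torsors therefore reduce to statements about one.

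Let $(R,I)$ be a Henselian pair. The $R/I$-points of a smooth affine $R$-scheme lift to $R$ \cite[Tag 07M7]{Sta}. Every point of an $R$-curve $C$ specializes to a closed point of $C_0$, so semilocal statements need only be checked at finite sets of such points. Every finite subset of an open subscheme of $C$ has an affine neighborhood in that subscheme. These remarks show that the last assertion of Theorem~\ref{thm:pairs} follows from the first.

\section{Rational curves in group schemes}\label{sec:curves}

\subsection{Germs and velocities}
Let $A$ be a ring and $G$ an $A$-group. For variables $t=(t_1,\dots,t_r)$, let $A\langle t\rangle$ be the localization of $A[t]$ at the polynomials with constant term $1$. These polynomials are nonzerodivisors, and the principal open sets they define are cofinal among the neighborhoods of the zero section.

A \emph{germ} in $G$ is an element $\phi\in G(A\langle t\rangle)$ with $\phi(0)=1$. It lies in the subgroup $G(A[t][1/q])$ for some $q$ with $q(0)=1$, which we call a \emph{denominator} of $\phi$. A germ in one variable is a \emph{rational curve}. Its reduction modulo $t^2$ is its \emph{velocity} $\phi'(0)\in\g(A)$.

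The next lemma is a form of the dilation trick used in Quillen patching.

\begin{lemma}\label{lem:dilation}
Let $e\in A$ and let $\phi$ be a germ over $A_e$. For all large $N$, the germ $\phi(e^Nt)$ comes from a germ over $A$.
\end{lemma}

\begin{proof}
Embed $G$ in $\A^n_A$, with the unit section at the origin and with equations $F_1,\dots,F_m$ of degree at most $d$. The coordinates of $\phi$ are fractions $p_j/q$ with $p_j,q\in A_e[t]$, $p_j(0)=0$ and $q(0)=1$. After multiplying $t$ by a power of $e$, we can lift $p_j$ and $q$ to $A[t]$ with the same constant terms. The polynomials $q^dF_i(p_1/q,\dots,p_n/q)$ have no constant term and vanish in $A_e[t]$. Multiplying $t$ by a further power of $e$ makes them vanish in $A[t]$.
\end{proof}

Let $\g^{\rat}(A)\subset\g(A)$ be the set of velocities of rational curves. It is an $A$-submodule, since we can multiply curves and rescale $t$. By Lemma~\ref{lem:dilation}, $\g^{\rat}(A_e)=\g^{\rat}(A)_e$. For a group over a scheme $S$ we thus get a quasi-coherent subsheaf $\g^{\rat}\subset\g$, with stalks $\g^{\rat}(\O_{S,s})$.

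\begin{lemma}\label{lem:spray}
An $A$-group $G$ has a spray if and only if $\g^{\rat}(A)=\g(A)$.
\end{lemma}

\begin{proof}
Restricting a spray to the lines $t\mapsto tv$, $v\in A^r$, gives all velocities. Conversely, if the velocities of $\phi_1,\dots,\phi_r$ generate $\g(A)$, then $\phi_1(t_1)\cdots\phi_r(t_r)$ is smooth along the zero section, hence on a neighborhood of it.
\end{proof}

\subsection{Reductive groups}

\begin{prop}\label{prop:sprays}
Let $A$ be a local ring with residue field $k$.
\begin{enumerate}
\item Every $A$-torus has a spray.
\item If $k$ is infinite, every reductive $A$-group has a spray.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $T$ be a torus with Lie algebra $\mathfrak t$. It is split by a standard \'etale algebra with nonempty closed fiber. Write this algebra as $B_e$, where $B=A[y]/(p)$ with $p$ monic. Split tori have sprays, so $e^N\mathfrak t(B)\subset\mathfrak t^{\rat}(B)$ for some $N$.

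As $B$ is finite free over $A$, there is a norm $T(B\otimes_AA')\to T(A')$, functorial in the $A$-algebra $A'$. It is obtained by \'etale descent from the norm for $\mathbb G_m$ tensored with the cocharacter lattice. We have $B\langle t\rangle=B\otimes_AA\langle t\rangle$, because each $q\in B[t]$ divides its norm. So the norm of a rational curve over $B$ with velocity $b\otimes v\in B\otimes_A\mathfrak t(A)$ is a rational curve over $A$ with velocity $\mathrm{Tr}_{B/A}(b)v$.

The algebra $B\otimes_Ak$ has a nonzero \'etale direct factor on which $e$ is invertible. Hence the ideal $\mathrm{Tr}_{B/A}(e^NB)$ is all of $A$, and $\mathfrak t^{\rat}(A)=\mathfrak t(A)$.

(2) We use the construction by which Chevalley and Grothendieck prove that the variety of tori is rational \cite[XIV, \S6]{SGA3}. Let $M$ be the smooth $A$-scheme of maximal tori of $G$ \cite[XXII, 5.8.3]{SGA3}. Let $\mathcal T\subset G_M$ be the universal torus, and $\mathcal T_{\ad}$ its image in $(G_{\ad})_M$. Let $Y$ be the open subscheme of the total space of $\Lie\mathcal T_{\ad}$ where no differential $d\alpha$ of a root vanishes. Each root belongs to a basis of the root lattice, so $Y\to M$ is surjective.

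We claim that the natural map $j\colon Y\to\Lie G_{\ad}$ is an open immersion. Both sides are smooth over $A$ of the same relative dimension. It suffices to show that, over an algebraically closed field, $j$ is injective with surjective differential. Let $(T,X)\in Y$. Since all $d\alpha(X)$ are nonzero, we have $[\g,X]+\Lie T_{\ad}=\Lie G_{\ad}$, so the differential is surjective. For the same reason, the stabilizer of $X$ in $G$ has Lie algebra $\Lie T$. It contains $T$, so its identity component is $T$. Thus $X$ determines $T$, which proves the claim.

Apply (1) to $\mathcal T$ over the local ring of a point of $Y_k$, and spread out. We get an open $Y'\subset Y$ meeting $Y_k$ and a smooth morphism $\Omega\to\mathcal T_{Y'}$, with $\Omega$ open in $\A^r_{Y'}$ and $\Omega_k\neq\varnothing$. By the claim, $\Omega$ is open in an affine space over $A$.

The projection $\mathcal T\to G$ is smooth on the fiberwise dense open set where no root takes the value $1$. So $\Omega\to G$ is smooth on an open set which meets $\Omega_k$. As $k$ is infinite and $A$ is local, this open set has an $A$-point. Translating in the affine space and in $G$ gives a spray.
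\end{proof}

\section{\'Etale neighborhoods of finite subschemes}\label{sec:nbhd}

\subsection{Gluing}
An \emph{\'etale neighborhood} of a closed subscheme $Z\subset C$ is an \'etale morphism $\pi\colon W\to C$ such that $\pi^{-1}(Z)\to Z$ is an isomorphism. This notion depends only on the set underlying $Z$. We identify $Z$ with $\pi^{-1}(Z)$.

For every stack $\mathcal F$ on the \'etale site of $C$, the functor
\begin{equation}\label{eq:glue}
\mathcal F(C)\longrightarrow\mathcal F(C\setminus Z)\times_{\mathcal F(W\setminus Z)}\mathcal F(W)
\end{equation}
is an equivalence \cite[Theorem A]{Ryd}. We apply this to sections of a $C$-scheme, to torsors, and to schemes affine over $C$. If $C\setminus Z$ and $W$ are affine, the case of torsors under a quasi-coherent sheaf $\mathcal M$ gives
\begin{equation}\label{eq:MV}
H^1(C,\mathcal M)=\mathcal M(W\setminus Z)\big/\bigl(\mathcal M(C\setminus Z)+\mathcal M(W)\bigr).
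\end{equation}

\subsection{Existence and deformation}

\begin{lemma}\label{lem:nbhd}
Let $C$ be a curve over a ring $R$. Every closed subscheme $D\subset C$ which is finite over $R$ has an affine \'etale neighborhood.
\end{lemma}

\begin{proof}
By Jouanolou's trick there is a torsor $P\to C$ under a vector bundle, with $P$ affine: pull back from $\P^n_R$ the scheme of idempotent matrices of rank one. Since $D$ is affine, it lifts to a closed subscheme $D'\subset P$, with ideal $\mathfrak a$ say.

The module $M=\Gamma(P,\Omega_{P/C})$ is finite projective, and the linear map $d\colon\mathfrak a\to M/\mathfrak aM$ is surjective because $D'\to C$ is unramified. Lift the projection $M\to M/\mathfrak aM$ to a linear map $\theta\colon M\to\mathfrak a$. By the Jacobian criterion, the closed subscheme $W\subset P$ defined by $\theta(M)$ is \'etale over $C$ along $D'$.

Any closed subset of $W$ disjoint from $D'$ can be removed by inverting a function equal to $1$ on $D'$. Remove first the non-\'etale locus. Then $D'$ is open and closed in the preimage of $D$, and we remove the rest of that preimage.
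\end{proof}

\begin{lemma}\label{lem:move}
Let $(R,I)$ be a Henselian pair, let $C$ be an $R$-curve, and let $\pi\colon W\to C$ be an affine \'etale neighborhood of a closed subscheme $D$ which is finite over $R$. Let $Y\subset W$ be a closed subscheme with $Y_0=D_0$ as sets. After replacing $W$ by an affine open neighborhood of $W_0$, the scheme $Y$ maps isomorphically onto a closed subscheme $Z\subset C$ which is finite over $R$, and $W$ is an \'etale neighborhood of $Z$.
\end{lemma}

\begin{proof}
Any closed subset of $W$ disjoint from $W_0$ can be removed by inverting an element of $1+I\O(W)$.

The $R$-scheme $Y$ is affine of finite type and $Y_0$ is finite over $R/I$. By Zariski's main theorem and the lifting of idempotents \cite[Tags 09XH, 09XI]{Sta}, $Y$ is the disjoint union of a finite $R$-scheme and a closed subscheme which misses $W_0$. Remove the latter.

Now $Y\to C$ is finite. The map $Y_0\to C_0$ is unramified and injective with trivial residue extensions, so it is a closed immersion. By Nakayama's lemma, the cokernel of $\O_C\to\pi_*\O_Y$ vanishes along $C_0$, hence everywhere. So $Y$ maps isomorphically onto a closed subscheme $Z$. Finally $Y$ is open and closed in $\pi^{-1}(Z)$, being a section of a separated \'etale morphism. Its complement there misses $W_0$, and we remove it.
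\end{proof}

\section{Lifting sections with prescribed singularities}\label{sec:lifting}

\subsection{The complete case}

\begin{prop}\label{prop:key}
Let $R$ be a Noetherian ring, complete with respect to an ideal $I$. Let $C$ be an $R$-curve, let $G$ be a $C$-group, let $E$ be a $G$-torsor, and let $s_0\in E(C_0)$. Let $W$ be an affine \'etale neighborhood of a closed subscheme $D\subset C$ which is finite over $R$. Put $V=C\setminus D$ and $W^\circ=W\setminus D$, and suppose that $V_0$ and $W^\circ$ are affine.

Let $\phi_1,\dots,\phi_r$ be rational curves in $G$ over $\O(W^\circ)$, with denominators $q_1,\dots,q_r$, whose velocities generate the $R$-module
\[
H^1(C_0,\g)=\g(W_0^\circ)/\bigl(\g(V_0)+\g(W_0)\bigr).
\]
Then there are $a_1,\dots,a_r\in I$ and a closed subscheme $Z\subset C$, finite over $R$, such that the following hold after replacing $W$ by an affine open neighborhood of $W_0$.
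\begin{enumerate}
\item As sets, $D\subset Z$ and $D_0=Z_0$. Moreover $W$ is an \'etale neighborhood of $Z$, and $W\setminus Z$ is the open subset of $W^\circ$ where $\prod q_i(a_i)$ is invertible.
\item There are lifts $s\in E(C\setminus Z)$ and $s'\in E(W)$ of $s_0$ with $s=s'\phi_1(a_1)\cdots\phi_r(a_r)$ on $W\setminus Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $X_n=X\otimes_RR/I^{n+1}$. For $a\in I^{\oplus r}$ put $g(a)=\phi_1(a_1)\cdots\phi_r(a_r)$. Since $q_i(a_i)\equiv1\pmod I$, the element $g(a)$ is defined on every $W_n^\circ$, and it equals $1$ on $W^\circ_0$.

We construct compatible systems of sections $s_n\in E(V_n)$ and $s_n'\in E(W_n)$, and elements $a^{(n)}\in I^{\oplus r}$ with $a^{(n)}\equiv a^{(n-1)}\pmod{I^n}$, such that
\begin{equation}\label{eq:step}
s_n=s_n'\,g(a^{(n)})\qquad\text{on }W_n^\circ.
\end{equation}
For $n=0$, take the restrictions of $s_0$ and $a^{(0)}=0$.

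Let $n\geqslant1$ and put $c=a^{(n-1)}$. As $E$ is smooth and $V_n,W_n$ are affine, $s_{n-1}$ and $s_{n-1}'$ lift to $\sigma\in E(V_n)$ and $\sigma'\in E(W_n)$. On $W_n^\circ$ we have $\sigma=\sigma'g(c)\delta$, with
\[
\delta\in\ker\bigl(G(W_n^\circ)\to G(W_{n-1}^\circ)\bigr)=I^n\g(W^\circ)/I^{n+1}\g(W^\circ).
\]
This module is a quotient of $I^n\otimes_R\g(W_0^\circ)$. By the hypothesis on the velocities, we can therefore write
\[
\delta=\delta_V+\delta_W+\beta,\qquad \beta=\sum_ib_i\phi_i'(0),\quad b_i\in I^n,
\]
where $\delta_V$ and $\delta_W$ come from the corresponding kernels for $V$ and $W$.

Conjugation acts on the kernel through $G(W^\circ_0)$, so the kernel commutes with each $\phi_i(c_i)$. Also $b_iI$ vanishes on $W^\circ_n$, so that $b_i^2=b_ic_i=0$ there, and Taylor's formula gives $\phi_i(c_i+b_i)=\phi_i(c_i)\cdot\bigl(b_i\phi_i'(0)\bigr)$. Thus $g(c+b)=g(c)\beta$. It follows that
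\[
s_n=\sigma\delta_V^{-1},\qquad s_n'=\sigma'\delta_W,\qquad a^{(n)}=c+b
\]
satisfy \eqref{eq:step}.

Let $a=\lim a^{(n)}\in I^{\oplus r}$. Then $s_n=s_n'g(a)$ for all $n$. Let $Y\subset W$ be the reduced complement of the open subset of $W^\circ$ where $\prod q_i(a_i)$ is invertible. As sets, $D\subset Y$ and $Y_0=D_0$. Lemma~\ref{lem:move} provides $Z$ satisfying (1). Shrinking $W$ does not change any $W_n$, and $(C\setminus Z)_n=V_n$.

Now $g(a)$ is an element of $G(W\setminus Z)$. By \eqref{eq:glue}, we may glue $E|_{C\setminus Z}$ and $E_W$ along right multiplication by $g(a)$. The result is a scheme $E'$, affine and of finite type over $C$, whose sections are the pairs $(s,s')$ with $s=s'g(a)$. The pairs $(s_n,s_n')$ are compatible sections of $E'$ over the $C_n$. Since $C$ is proper and $E'$ is separated of finite type over $R$, Grothendieck's algebraization theorem for morphisms \cite[III, 5.4.1]{EGA} shows that they come from a section over $C$. This proves (2).
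\end{proof}

\subsection{Descent from the completion}
Let $U$ be an affine open of an $R$-curve $C$. We say that $s_0\in E(C_0)$ \emph{lifts on $U$} if there are $h\in1+I\O(U)$ and $s\in E(U_h)$ with $s|_{U_0}=s_0|_{U_0}$. Every open neighborhood of $U_0$ in $U$ contains such a $U_h$, so this is the conclusion of Theorem~\ref{thm:pairs}. It is preserved by base change along morphisms of pairs.

\begin{lemma}\label{lem:artin}
Let $(R,I)$ be the Henselization of a pair whose ring is essentially of finite type over $\mathbb Z$. If $s_0$ lifts on $U$ after base change to the $I$-adic completion $\widehat R$, then it lifts on $U$.
\end{lemma}

\begin{proof}
By finite presentation, $s_0$ lifts on $U$ after base change to $(R',IR')$ for some finitely generated $R$-subalgebra $R'\subset\widehat R$. Artin approximation for Henselian pairs \cite[Tag 0AH5]{Sta} says that polynomial equations over $R$ with a solution in $\widehat R$ have one in $R$. So there is an $R$-algebra map $R'\to R$, and we base change along it.
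\end{proof}

\section{Proof of Theorem \ref{thm:pairs}}\label{sec:pairs}

The pair $(R,I)$ is the filtered colimit of the Henselizations of the pairs $(R',I\cap R')$, where $R'$ runs over the finitely generated subrings of $R$. The data $C,G,E,s_0,U$ and the hypotheses on them descend to one of these Henselizations. By Lemma~\ref{lem:artin}, we may assume that $R$ is Noetherian and $I$-adically complete.

\subsection{Lifting away from one divisor}
For each associated point of $C$ or of $C_0$, choose a closed point in its closure. By the avoidance theorem of Gabber--Liu--Lorenzini \cite[Theorem 5.1]{GLL}, some $\O_C(n)$ with $n>0$ has a section whose zero scheme $D$ misses these finitely many points and contains no positive-dimensional component of a fiber. Then $D$ is an effective Cartier divisor, it is finite over $R$, and $V=C\setminus D$ is affine. Choose an affine \'etale neighborhood $\pi\colon W\to C$ of $D$ by Lemma~\ref{lem:nbhd}. The scheme $W^\circ=W\times_CV$ is affine.

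Let $\eta$ be the generic point of a one-dimensional component of a fiber of $C$. Its residue field is infinite and $G$ is reductive near $\eta$, so $\g^{\rat}_\eta=\g_\eta$ by Proposition~\ref{prop:sprays}. The support of the coherent sheaf $\g/\g^{\rat}$ is therefore finite over $R$, and $H^1(C,\g/\g^{\rat})=0$. Together with \eqref{eq:MV}, this gives surjections
\[
\O(W^\circ)\otimes_{\O(V)}\g^{\rat}(V)\longrightarrow H^1(C,\g^{\rat})\longrightarrow H^1(C,\g)\longrightarrow H^1(C_0,\g).
\]
The last module is finite over $R$. Hence there are rational curves $\psi_1,\dots,\psi_r$ over $\O(V)$, with denominators $p_i$, and functions $u_i\in\O(W^\circ)$, such that Proposition~\ref{prop:key} applies to $\phi_i(t)=\psi_i(u_it)$ and $q_i(t)=p_i(u_it)$. Let $a_i,Z,s,s'$ be as in its conclusion. For an $r$-tuple $x$ of functions on a $V$-scheme, put
\[
Q(x)=\prod_ip_i(a_ix_i),\qquad \Phi(x)=\psi_1(a_1x_1)\cdots\psi_r(a_rx_r).
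\]
The element $\Phi(x)$ is defined where $Q(x)$ is invertible, and both are congruent to $1$ modulo $I$. On $W\setminus Z$ the function $Q(u)$ is invertible and $s=s'\Phi(u)$.

Since $Z_0=D_0$ as sets, $Z$ contains no associated point of $C$ or of $C_0$. So its complement is schematically dense in $C$, in $W$ and in $C_0$.

\subsection{Moving the poles out of $U$}
Because the $\psi_i$ are defined on $V$, we can cancel the singularity of $s$ along $Z\cap U$ by approximating the $u_i$ with functions on $U\setminus D$.

Cover $W$ by finitely many affine opens $\Spec B_j$ on which $D$ is principal. On each of them, the complement of $Z$ is a principal open set $\Spec B_j[1/h_j]$. Over $\O(W\setminus Z)$ consider the germ in $r$ variables and the polynomial
\[
\Psi(t)=\Phi(u)\Phi(u+t)^{-1},\qquad P(t)=Q(u+t)/Q(u).
\]
Note that $P(0)=1$. By Lemma~\ref{lem:dilation}, there is an $N$ such that for every $j$ the germ $\Psi(h_j^Nt)$ comes from a germ $\Psi_j$ over $B_j$, and $P(h_j^Nt)\in B_j[t]$.

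Choose $m$ such that all $u_i$ lie in $\Gamma(W,\O(mD))$. Let $\mathcal J$ be a power of the ideal of $Z$, so high that $\mathcal J\O(mD)\subset h_j^{N+1}\O$ on each $\Spec B_j$. The sheaf $\O(mD)/\mathcal J\O(mD)$ has the same sections over $U$ and over $W_U=W\times_CU$. As $U$ is affine, there are $v_i\in\Gamma(U,\O(mD))$ with
\[
v_i\equiv u_i\pmod{\mathcal J\O(mD)}\qquad\text{on }W_U.
\]
Let $U^\circ\subset U\setminus Z$ be the open set where $Q(v)$ is invertible. It contains $U_0\setminus Z$. Put
\[
\tilde s=s\,\Phi(v)^{-1}\in E(U^\circ).
\]

On $W_U\cap\Spec B_j$ we have $v=u+h_j^Ny$, where $y$ is a tuple of regular functions divisible by $h_j$. Hence, near the points of $Z$, the function $P(h_j^Ny)$ is invertible and $\Psi_j(y)$ is defined. Off $Z$ they are equal to $Q(v)/Q(u)$ and $\Phi(u)\Phi(v)^{-1}$. By schematic density, the elements $\Psi_j(y)$ agree on overlaps. We obtain an open neighborhood $W'$ of $Z\cap U$ in $W_U$ such that $W'\setminus Z$ maps into $U^\circ$ and
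\[
\pi^*\tilde s=s'\,\Phi(u)\Phi(v)^{-1}
\]
extends from $W'\setminus Z$ to $W'$.

The set $U'=U^\circ\cup\pi(W')=U^\circ\cup(Z\cap U)$ is open and contains $U_0$, and $W'\to U'$ is an \'etale neighborhood of $Z\cap U$. By \eqref{eq:glue}, $\tilde s$ extends to $U'$. The extension agrees with $s_0$ on $U_0\setminus Z$, hence on $U_0$ by schematic density. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:poles}}\label{sec:poles}

\subsection{Lifting a pole}
We use two known results on a reductive group $G$.
\begin{enumerate}
\item[(GS)] Over a semilocal Dedekind domain, a generically trivial $G$-torsor is trivial. This is due to Guo \cite{Guo}, completing work of Nisnevich.
\item[(CD)] Over a Henselian discrete valuation ring $O$ with fraction field $K$ and uniformizer $\varpi$, every element of $G(K)$ has the form $g_1\lambda(\varpi)g_2$, with $g_1,g_2\in G(O)$ and $\lambda\colon\mathbb G_{m,O}\to G$ a homomorphism.
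\end{enumerate}
For the Cartan decomposition (CD), see \cite[Theorem 4.1]{AHH}. That theorem requires a maximal split torus of the special fiber to lift to $O$. This holds because the schemes $\underline{\mathrm{Hom}}(\mathbb G_m^n,G)$ are smooth \cite[XI, 4.2]{SGA3} and $O$ is Henselian.

\begin{lemma}\label{lem:pole}
Let $B$ be a Henselian local ring, and let $\mathfrak p$ be a prime ideal such that $O=B/\mathfrak p$ is a discrete valuation ring. Let $K'$ be a nonzero Artinian quotient of $B_{\mathfrak p}$. For every torsor $E$ under a reductive $B$-group $G$, the map $E(B_{\mathfrak p})\to E(K')$ is surjective.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $O$. It is also the residue field of $B_{\mathfrak p}$ and of $K'$. We may assume that $E(K')\neq\varnothing$. Then $E(O)\neq\varnothing$ by (GS). The pair $(B,\mathfrak p)$ is Henselian, so $E(B)\neq\varnothing$, and we may take $E=G$.

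In a decomposition $g_1\lambda(\varpi)g_2$, the data $g_1,g_2,\lambda$ lift to $B$ by smoothness, and any lift of $\varpi$ is a unit of $B_{\mathfrak p}$. So $G(B_{\mathfrak p})\to G(K)$ is surjective by (CD).

It remains to lift an element $\gamma\in G(K')$ with trivial image in $G(K)$. Since $K$ is infinite, Proposition~\ref{prop:sprays} gives a spray $\Omega\to G$ over $B_{\mathfrak p}$. By smoothness, $\gamma$ is the image of a point of $\Omega(K')$ with nilpotent coordinates. Any lifts of these coordinates to $B_{\mathfrak p}$ define a point of $\Omega(B_{\mathfrak p})$, whose image lifts $\gamma$.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{thm:poles}]
Let $\mathfrak m$ be the maximal ideal of $R$ and let $s_0\in E(U_\kappa)$. The set $C_\kappa\setminus U_\kappa$ consists of finitely many closed points, none of them isolated. Let $x$ be one of them, and let $B$ be the Henselization of $\O_{C,x}$. The reduction of the Noetherian ring $B/\mathfrak mB$ is a discrete valuation ring $B/\mathfrak p$. The punctured spectrum of $B/\mathfrak mB$ is the spectrum of the Artinian ring $K'=B_{\mathfrak p}/\mathfrak mB_{\mathfrak p}$.

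By Lemma~\ref{lem:pole}, $s_0|_{K'}$ lifts to $\sigma\in E(B[1/h])$ for some $h\notin\mathfrak p$. We may take $h$ in the maximal ideal. Spreading out gives an affine \'etale neighborhood $W$ of $x$, a function $h\in\O(W)$ whose only zero on $W_\kappa$ is $x$, and a section $\sigma\in E(W_h)$, such that $W_\kappa\setminus\{x\}$ maps to $U_\kappa$ and $\sigma=s_0$ on it. By Lemma~\ref{lem:move}, after shrinking $W$, the zero scheme of $h$ is a closed subscheme $Z\subset C$ with $Z_\kappa=\{x\}$ as a set, and $W$ is an \'etale neighborhood of $Z$.

Glue $E|_{C\setminus Z}$ to the trivial torsor on $W$ by identifying $\sigma$ with $1$. The resulting $G$-torsor equals $E$ off $Z$, and $s_0$ extends across $x$ as a section of it.

Repeat this for the other points of $C_\kappa\setminus U_\kappa$. We get a $G$-torsor $E'$ which equals $E$ on a neighborhood of $U_\kappa$, and an extension of $s_0$ to $E'(C_\kappa)$. Theorem~\ref{thm:pairs} for $E'$ finishes the proof.
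\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:semilocal}]
One implication is clear. For the other, let $E$ be a torsor which is semilocally trivial on $C_\kappa$, and let $\Sigma\subset C_\kappa$ be a finite set of closed points. Enlarge $\Sigma$ so that it meets every irreducible component of $C_\kappa$, contains the non-regular points of $(C_\kappa)_{\red}$, and contains the points of $C_\kappa$ near which $G$ is not reductive. Choose an affine open $U\subset C$ containing $\Sigma$, so small that $E(U_\kappa)\neq\varnothing$. Theorem~\ref{thm:poles} trivializes $E$ near $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The semilocal rings of $(C_\kappa)_{\red}$ are finite products of fields and semilocal Dedekind domains. By (GS), the torsor of isomorphisms has a point over each of them. By smoothness, it has a point over each semilocal ring of $C_\kappa$. Now apply Corollary~\ref{cor:semilocal}.
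\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

\subsection{Split points}
The following fact is known; see \cite{Poo} and \cite[Proposition 6.1]{GPS}. We include a proof valid over every field.

\begin{lemma}\label{lem:split}
Let $Y$ be an integral one-dimensional scheme of finite type over a field, and let $Y'\to Y$ be \'etale with $Y'\neq\varnothing$. Then infinitely many closed points of $Y$ lift to $Y'$ without extension of the residue field.
\end{lemma}

\begin{proof}
Since we may shrink $Y$ at will, it suffices to find one such point. We may assume that $Y=\Spec A$ is normal and that $Y'=\Spec A[y]/(p)$, with $p$ monic of positive degree. The case $p(0)=0$ is trivial, so suppose $p(0)\neq0$.

Let $\overline Y$ be the regular projective model of $Y$, and fix a closed point $x_0\in Y$. By Riemann--Roch, there are functions $a$, regular off $x_0$, which vanish to a prescribed high order on $\overline Y\setminus Y$ and have poles of arbitrarily large order at $x_0$. Then $p(a)$ has the same valuations as $p(0)$ on $\overline Y\setminus Y$, and a pole of arbitrarily large order at $x_0$. Its divisor has degree $0$, so for suitable $a$ it vanishes at some $x\in Y\setminus\{x_0\}$. Then $a(x)$ is a root of $p$ in the residue field of $x$.
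\end{proof}

\subsection{The equivalences}
The implication (2)$\Rightarrow$(3) is clear.

\begin{proof}[Proof of (1)$\Rightarrow$(2)]
Let $s_0\in E(C_\kappa)$ and let $\Sigma\subset C_\kappa$ be finite. There is an affine \'etale cover $C'\to C$ over which $G$ has a spray. By a limit argument, we may assume that $R$ is the Henselization of a local ring essentially of finite type over $\mathbb Z$.

By Lemma~\ref{lem:split}, there is a finite set $F$ of closed points of $C_\kappa\setminus\Sigma$, one on each one-dimensional component, which lift to $C'$ with the same residue fields. The scheme $C_\kappa\setminus F$ is affine. Choose an affine open $U\subset C\setminus F$ containing $\Sigma$. We show that $s_0$ lifts on $U$. By Lemma~\ref{lem:artin}, we may assume that $R$ is complete.

A disjoint union of small affine opens of $C'$ gives an affine \'etale neighborhood $W$ of $F$. After shrinking $W$, there is an $f\in\O(W)$ whose zero set in $W_\kappa$ is $F$. By Lemma~\ref{lem:move}, we may assume that the zero scheme of $f$ is a closed subscheme $D\subset C$, finite over $R$, with \'etale neighborhood $W$.

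The scheme $W^\circ=W_f$ is affine and $G$ has a spray over it. So every element of $\g(W^\circ)$ is a velocity, and finitely many of them generate $H^1(C_\kappa,\g)$. Proposition~\ref{prop:key} lifts $s_0$ to an open set with closed fiber $C_\kappa\setminus F$. This open set contains $U_\kappa$.
\end{proof}

\begin{proof}[Proof of (3)$\Rightarrow$(1)]
Fix $s\in S$. We may assume that $S=\Spec A$ and that $\g(A)$ has a basis $v_1,\dots,v_d$. Let $R$ be the Henselization of the local ring of $\Spec A[z]$ at the point $z=0$ above $s$.

The cuspidal cubic $C$ over $R$ is obtained by pinching $\P^1_R$ along $\Spec R[t]/(t^2)\to\Spec R$. Flat affine schemes, and hence $G$-torsors, can be glued along this pinching \cite[Th\'eor\`eme 2.2]{Fer}. Let $E_i$ be obtained from the trivial torsors on $\P^1_R$ and on $\Spec R$ by means of
\[
\varepsilon_i=zv_i\in\g(R)\subset G\bigl(R[t]/(t^2)\bigr).
\]
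Since $\varepsilon_i$ is trivial over the residue field, $E_i$ is trivial on the closed fiber. By (3), it has a section near the cusp of the closed fiber, hence along the whole cuspidal section. Such a section consists of $\phi\in G(R\langle t\rangle)$ and $c\in G(R)$ with $\phi\equiv\varepsilon_ic\pmod{t^2}$. So $\phi c^{-1}$ is a rational curve with velocity $zv_i$.

These $d$ curves are defined, with the same velocities, over an \'etale $A[z]$-algebra $A'$ with nonempty fiber over $s$. By Lemma~\ref{lem:spray}, $G$ has a spray over $A'[1/z]$. The $S$-scheme $\Spec A'[1/z]$ is smooth and its fiber over $s$ is still nonempty. It therefore has a section over an \'etale $S$-scheme whose image contains $s$. Pull the spray back along this section.
\end{proof}

\section{Proof of Theorem \ref{thm:DS}}\label{sec:DS}

Let $\mathcal T$ be the relative tangent bundle of $X\to C$. The scheme of sections of $X\to C$ is smooth over $R$ at every section $s\colon C_\kappa\to X_\kappa$ with $H^1(C_\kappa,s^*\mathcal T)=0$; see for example \cite[Lemma 5.1]{BS}. By Hensel's lemma, it suffices to find one such $s$ over $\kappa$.

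Let $\rho\colon\P^n_K\dashrightarrow X_K$ be dominant and generically smooth, with $n\geqslant1$. It is defined outside a subset of codimension at least $2$. As $K$ is infinite, some $K$-line avoids this subset and meets the smooth locus of $\rho$. Restrict $\rho$, its differential and the Euler sequence to this line. We get a morphism $f\colon\P^1_K\to X_K$ and a map $\O(1)^{n+1}\to f^*\mathcal T$ which is surjective outside a finite set.

Let $\Gamma\subset\P^1_\kappa\times_\kappa X_\kappa$ be the reduced closure of the graph of $f$. It is integral and proper over $C_\kappa$, with generic fiber $\P^1_K$. For some effective divisor $\Delta$ on $C_\kappa$, the map above extends to
\[
\bigl(\O(1)\otimes\O(-\Delta)\bigr)^{n+1}|_\Gamma\longrightarrow\mathcal T|_\Gamma.
\]
Each nonconstant $a\in K$ is a point of $\P^1(K)$, so it extends to a section of $\Gamma\to C_\kappa$. This gives a section $s_a$ of $X_\kappa$ and a map $L_a^{n+1}\to s_a^*\mathcal T$, where $L_a$ is a line bundle of degree $[K:\kappa(a)]-\deg\Delta$. For all but finitely many $a$, the cokernel is torsion. For such an $a$ of large degree we have $H^1(C_\kappa,L_a)=0$, and hence $H^1(C_\kappa,s_a^*\mathcal T)=0$.

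For the last assertion, let $E$ be the torsor and take $X=E/P$. Then $X_K\cong(G/P)_K$ is rational, since its big cell is an affine space. \qed

\section{Counterexamples}\label{sec:examples}

\begin{ex}[Relative dimension two]
Let $k$ be algebraically closed of characteristic $p>0$. By the Godeaux--Serre construction \cite{Ser}, there is a smooth complete intersection surface $Y$ over $k$ with a free action of a cyclic group $\langle\tau\rangle$ of order $p$. Put $X=Y/\langle\tau\rangle$, $R=k[[t]]$ and $K=k((t))$. The equation $N_{Y/X}(z)=1+t$ defines a torsor on $X_R$ under the norm-one torus of $Y\to X$. It has the section $z=1$ on the closed fiber. We show that it is not generically trivial.

Suppose that $z\in K(Y)$ has norm $1+t$. The divisors on $Y_K$ form a permutation module, so $\operatorname{div}z=(\tau-1)\Delta$ for some $\Delta$. Since $H^1(Y,\O_Y)=0$, we have $\operatorname{Pic}Y_K=\operatorname{Pic}Y$. After multiplying $z$ by some $w/\tau(w)$, we may thus assume that $\Delta$ is defined over $k$. Then $z=cz_0$ with $c\in K$ and $z_0\in k(Y)$. Hence $1+t=c^pN(z_0)$, and $N(z_0)\in K\cap k(Y)=k$. This makes $1+t$ a $p$-th power in $K$, which it is not.
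\end{ex}

\begin{ex}[Local triviality on a nodal fiber]
This is an instance of the obstruction studied in \cite{CHHKPS}. Take a field $k$ of characteristic $0$, a $k$-torus $T$, and a point $\gamma\in T(k)$ which is not R-equivalent to $1$; see \cite{CS77} for examples. Let $C$ be the curve $xyz=t(x^3+y^3+z^3)$ over $k[[t]]$. It is regular, and its closed fiber is a triangle.

Glue trivial $T$-torsors on the three lines, by $\gamma$ at one node and by $1$ at the others. The result is trivial off any one node, so it is Zariski-locally trivial. It is not trivial near all three nodes at once, since a trivialization would join $1$ to $\gamma$ by a chain of rational curves.

The stack of $T$-torsors on $C$ is smooth \cite[\S4]{GPS}, so this torsor lifts to a torsor $E$ on $C$. Generically trivial torsors under tori over regular semilocal domains are trivial \cite[Theorem 4.1]{CS87}. Therefore $E$ is not even generically trivial.
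\end{ex}

\begin{ex}[Semilocal triviality over a Henselian pair]
Let $f=y^2-x^3+x$, and let $(R,I)$ be the Henselization of $\mathbb C[x,y,z]$ along $z(z-f)=0$. Then $R$ is a regular domain, and $\Spec R/I$ consists of two affine planes meeting in an affine elliptic curve $\Gamma$. Let $L$ be a line bundle of order $2$ on $\Gamma$. An isomorphism $L^{\oplus2}\cong\O^{\oplus2}$ defines an element $\gamma\in\mathrm{PGL}_2(\Gamma)$ which does not lift to $\mathrm{GL}_2(\Gamma)$. Glue the algebras of $2\times2$ matrices on the two planes by $\gamma$, to get an Azumaya algebra $\mathcal A_0$ over $R/I$.

Over a semilocal ring of $R/I$, the element $\gamma$ lifts to $\mathrm{GL}_2$ and then extends to one of the planes. So $\mathcal A_0$ is semilocally trivial. On the other hand, vector bundles on the planes are free, so an isomorphism of $\mathcal A_0$ with an endomorphism algebra would lift $\gamma$ to $\mathrm{GL}_2(\Gamma)$. Hence the Brauer class of $\mathcal A_0$ is nonzero.

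Azumaya algebras lift along Henselian pairs \cite[\S2.1]{BC}, and the Brauer group of a regular domain injects into that of its fraction field. A lift of $\mathcal A_0$ therefore defines a $\mathrm{PGL}_2$-torsor on $\P^1_R$ which is semilocally trivial modulo $I$, but is not generically trivial.
\end{ex}

\end{document}
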